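# EXACT CONDITIONS FOR PARTITION RELATIONS ON $P_\kappa(\lambda)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matet and Shelah proved that $\lambda^{<\kappa}<\mathbf{cov}(\mathbf M_{\kappa,\kappa})$ implies (a) $I_{\kappa,\lambda}^+\xrightarrow{\kappa}(I_{\kappa,\lambda}^+,\omega+1)^2$ and, for limit $\kappa$, (b) $I_{\kappa,\lambda}^+\xrightarrow{\kappa}[I_{\kappa,\lambda}^+]^2_{\kappa^+}$. We replace their hypothesis by a guessing principle that is equivalent to (a) for all $\kappa$ and $\lambda$. For limit $\kappa$ it implies (b), and it is equivalent to (b) when $2^{<\kappa}=\kappa$. For inaccessible $\kappa$ the principle amounts to their hypothesis. For every other $\kappa$ with $2^{<\kappa}=\kappa$, it can be forced together with $\mathbf{cov}(\mathbf M_{\kappa,\kappa})=\kappa^+$. In particular CH is consistent with $\mathbf{cov}(\mathbf M_{\omega_1,\omega_1})<\mathfrak d_{\omega_1}$, which answers one of their questions.

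## 0. Introduction

Let $\kappa$ be regular and uncountable, and let $\lambda>\kappa$. The main theorem of Matet and Shelah [MS] says that if $\lambda^{<\kappa}<\mathbf{cov}(\mathbf M_{\kappa,\kappa})$, then

(a) $I_{\kappa,\lambda}^+\xrightarrow{\kappa}(I_{\kappa,\lambda}^+,\omega+1)^2$;

(b) $I_{\kappa,\lambda}^+\xrightarrow{\kappa}[I_{\kappa,\lambda}^+]^2_{\kappa^+}$, if $\kappa$ is a limit cardinal;

(c) $I_{\kappa,\lambda}^+\xrightarrow{\kappa}(I_{\kappa,\lambda}^+)^2$, if $\kappa$ is weakly compact.

They show that the hypothesis is necessary for (c). They refute (a) and (b) when $\lambda\ge\overline{\mathfrak d}_\kappa$, a variant of the dominating number $\mathfrak d_\kappa$. This leaves a gap. Moreover, when $2^{<\kappa}>\kappa$ the covering number is $\kappa^+$, and their hypothesis never holds. Later work of Matet ([M1], [M2]) relates $\mathfrak d_\kappa$ to weaker relations, where homogeneity is required only modulo the ideal.

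Say that two functions *meet* if they agree at some point. We consider the following principle.

> $S(\kappa,\lambda)$: given partial functions $p_c$ from $\kappa$ to $\kappa$, each of size $\kappa$, for $c\in P_\kappa(\lambda)$, some $h\in{}^\kappa\kappa$ meets $p_c$ for cofinally many $c$.

We prove that **(a) is equivalent to $S(\kappa,\lambda)$ for all $\kappa$ and $\lambda$** (Theorem 4.2). For limit $\kappa$ the principle implies (b), and the converse holds if $2^{<\kappa}=\kappa$ (Section 5). The principle translates into cardinal inequalities as follows.

- If $\kappa$ is a successor cardinal, (a) follows from $u(\kappa,\lambda)<\mathfrak d_\kappa$, with no assumption on $2^{<\kappa}$. If $u(\kappa,\lambda)=\lambda$, it is equivalent to $\lambda<\mathfrak d_\kappa$.
- If $\kappa$ is inaccessible, each of (a) and (b) is equivalent to $\lambda^{<\kappa}<\mathbf{cov}(\mathbf M_{\kappa,\kappa})$.

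The inaccessible case is the only one where the hypothesis of [MS] is optimal. If $2^{<\kappa}=\kappa$ and $\kappa$ is not inaccessible, we force **$\mathbf{cov}(\mathbf M_{\kappa,\kappa})=\kappa^+$ with the unequality number $\mathfrak U_\kappa$ arbitrarily large**, and with $S(\kappa,\lambda)$ for any prescribed $\lambda$ (Theorem 6.1). This answers two questions of Section 4 of [MS]. The successor case is raised again in Question 24 of [BrBFM], and [V] surveys the obstacles. Shelah [S] had obtained $\mathbf{cov}(\mathbf M_{\kappa,\kappa})<\mathfrak d_\kappa$ for a supercompact $\kappa$. Our forcing uses no large cardinals.

One might hope that for successor $\kappa$, (a) is always equivalent to $u(\kappa,\lambda)<\mathfrak d_\kappa$. Relative to large cardinals, this is false. Indeed the equalities $u(\omega_1,\aleph_\omega)=\mathfrak d_{\omega_1}=\aleph_{\omega+1}$ do not decide (a) for $\kappa=\omega_1$ and $\lambda=\aleph_\omega$ (Theorem 7.1).

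We leave open the converse for (b) when $\kappa$ is a limit cardinal and $2^{<\kappa}>\kappa$.

**In what follows, $\kappa$ is always a regular uncountable cardinal and $\lambda$ a cardinal above $\kappa$.**

Section 1 fixes notation. Section 2 compares the principle with cardinal invariants, and Section 3 derives a selection property from it. Sections 4 and 5 treat (a) and (b). Sections 6 and 7 contain the two forcing constructions.

## 1. Ideals

This section collects the definitions and quoted results that we need. The notation is mostly that of [MS].

Ideals on $\kappa$ are proper, $\kappa$-complete and contain all singletons. Ideals on $P_\kappa(\lambda)$ are proper, $\kappa$-complete and include $I_{\kappa,\lambda}$, the ideal of noncofinal sets. For an ideal $H$, $H^+$ is the family of sets not in $H$, and $cof(H)$ is the cofinality of $(H,\subseteq)$.

The cofinality of $(P_\kappa(\lambda),\subseteq)$ is $u(\kappa,\lambda)$. We have $\lambda^{<\kappa}=2^{<\kappa}\cdot u(\kappa,\lambda)$.

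A cardinal $\rho\ge\lambda$ belongs to $\mathcal K(\kappa,\lambda)$ if there is $T\subseteq P_\kappa(\lambda)$ of size $\rho$ with $|T\cap P(c)|<\kappa$ for all $c\in P_\kappa(\lambda)$. Always $\lambda\in\mathcal K(\kappa,\lambda)$. If $\kappa$ is inaccessible, then $\lambda^{<\kappa}\in\mathcal K(\kappa,\lambda)$.

For $a,b\in P_\kappa(\lambda)$, put $\delta(a)=\sup(a\cap\kappa)$, and write $a\prec b$ if $a\subseteq b$ and $\delta(a)<\delta(b)$. For $B\subseteq P_\kappa(\lambda)$, put
$$[B]^2_\kappa=\{(\delta(a),b):a,b\in B\text{ and }\delta(a)<\delta(b)\}.$$

**Definition.** Let $H$ be an ideal on $P_\kappa(\lambda)$.

$H^+\xrightarrow{\kappa}(H^+,\alpha)^2$ asserts that for all $A\in H^+$ and $F:\kappa\times P_\kappa(\lambda)\to2$, some $B\subseteq A$ satisfies one of the following:

- $B\in H^+$ and $F$ is $0$ on $[B]^2_\kappa$;
- $(B,\prec)$ has order type $\alpha$ and $F$ is $1$ on $[B]^2_\kappa$.

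$H^+\xrightarrow{\kappa}[H^+]^2_\rho$ asserts that for all $A\in H^+$ and $F:\kappa\times P_\kappa(\lambda)\to\rho$, there is $B\in H^+\cap P(A)$ such that $F$ omits a value on $[B]^2_\kappa$.

The arrow $\xrightarrow[\kappa]{\kappa}$ restricts these assertions to those $F$ for which $F(\alpha,b)$ depends only on $\alpha$ and $\delta(b)$.

$H$ is a *weak $\chi$-point* if for all $A\in H^+$ and $g:\kappa\to P_\kappa(\lambda)$, there is $B\in H^+\cap P(A)$ with $g(\alpha)\subseteq b$ for all $(\alpha,b)\in[B]^2_\kappa$.

**Definition.** We use four cardinal invariants.

- $\mathfrak d_\kappa$ is the cofinality of ${}^\kappa\kappa$ under the pointwise order $\le$.
- $\mathfrak U_\kappa$ is the least size of a subset of ${}^\kappa\kappa$ whose members are not all met by one function.
- $\mathbf{cov}(\mathbf M_{\kappa,\kappa})$ is the least number of $\kappa$-meager sets covering ${}^\kappa2$ in the $<\kappa$-box topology.
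- $\mathfrak n_\kappa$ is the least cofinality of an ideal on $\kappa$ that is not weakly selective. In [MS] it is written $\mathbf{non}_\kappa$(weakly selective).

Here $J$ is *weakly selective* if every function from a set in $J^+$ into $\kappa$, all of whose fibers lie in $J$, is one-to-one on some set in $J^+$.

**PROPOSITION 1.1.**

(i) ([MS], Propositions 3.1 and 4.1) $\kappa^+\le\mathbf{cov}(\mathbf M_{\kappa,\kappa})\le\mathfrak U_\kappa\le\mathfrak d_\kappa$.

(ii) ([L]) *$\mathbf{cov}(\mathbf M_{\kappa,\kappa})$ equals $\kappa^+$ if $2^{<\kappa}>\kappa$, and equals $\mathfrak U_\kappa$ if $\kappa$ is inaccessible.*

(iii) ([EHMáR], Corollary 19.7) *If $\theta<\kappa$ is an infinite cardinal and $\kappa\to(\kappa,\theta)^2$, then $\mu^\tau<\kappa$ for all cardinals $\mu<\kappa$ and $\tau<\theta$.*

## 2. Guessing

In this section $D$ is a partial order with no largest element in which every set of size $<\kappa$ is bounded. Thus a union of fewer than $\kappa$ noncofinal subsets of $D$ is noncofinal.

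**Definition.** $S(D)$ asserts that for any partial functions $p_d$ $(d\in D)$ from $\kappa$ to $\kappa$, each of size $\kappa$, there is $h\in{}^\kappa\kappa$ such that $\{d:h\text{ meets }p_d\}$ is cofinal in $D$.

If $S$ holds for a cofinal subset of $D$, it holds for $D$. An ideal $H$ is ordered by inclusion. The sets $\{b:c\not\subseteq b\}$ form a cofinal copy of $P_\kappa(\lambda)$ in $I_{\kappa,\lambda}$, so $S(\kappa,\lambda)$ implies $S(I_{\kappa,\lambda})$.

**LEMMA 2.1.** *Suppose $\kappa=\nu^+$. Then $S(D)$ holds if and only if for any $g_d\in{}^\kappa\kappa$ $(d\in D)$, there is $f\in{}^\kappa\kappa$ such that $\{d:f\not\le g_d\}$ is cofinal.*

**Proof.** If $h$ meets $g_d$, then $h+1\not\le g_d$. This gives one direction.

For the other, given the $p_d$, put $g_d(\alpha)=p_d(\min(\mathrm{dom}(p_d)\setminus\alpha))$. Take $f$ as in the statement; we may assume it is nondecreasing. For cofinally many $d$ there is then $\gamma$ with $p_d(\gamma)<f(\gamma)$. Choose $h_i\in{}^\kappa\kappa$ for $i<\nu$ so that $f(\gamma)\subseteq\{h_i(\gamma):i<\nu\}$ for all $\gamma$. One of the $h_i$ meets $p_d$ for cofinally many $d$. □

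The last step is the reason why ideals on a successor cardinal are weak $Q$-points [BauTW]. The coding used in (iii) below, and again in Section 5, goes back to Bartoszyński [B].

**PROPOSITION 2.2.** *Each of the following implies $S(D)$:*

(i) $cf(D)<\mathfrak n_\kappa$.

(ii) *$\kappa$ is a successor cardinal and $cf(D)<\mathfrak d_\kappa$.*

(iii) *$2^{<\kappa}=\kappa$ and $cf(D)<\mathfrak U_\kappa$.*

**Proof.** We may assume $|D|=cf(D)$. Let the $p_d$ be given.

(i) Put $Z\subseteq\kappa\times\kappa$ in $J$ if there are $d\in D$ and $\gamma<\kappa$ such that $Z\cap p_e\subseteq\gamma\times\kappa$ for all $e\ge d$. Then $J$ is a proper $\kappa$-complete ideal containing each $\{\gamma\}\times\kappa$, and $cof(J)\le|D|$. By weak selectivity, some function lies in $J^+$. Any total extension $h$ of it is as required.

(ii) This follows from Lemma 2.1.

(iii) By (ii) we may assume $\kappa$ is a limit cardinal. Let $\langle w_\beta:\beta<\kappa\rangle$ list the partial functions from $\kappa$ to $\kappa$ of size $<\kappa$. Choose $f_d\in{}^\kappa\kappa$ so that $w_{f_d(\gamma)}$ is a subset of $p_d$ of size $|\gamma|^+$. Let $g$ meet every $f_d$. For those $\gamma$ with $|w_{g(\gamma)}|>|\gamma|$, recursively pick distinct points in the domains of the $w_{g(\gamma)}$. Let $h$ agree with $w_{g(\gamma)}$ at the point picked for $\gamma$. Then $h$ meets every $p_d$. □

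**PROPOSITION 2.3.** *Suppose $S(\kappa,\lambda)$ holds and $\rho\in\mathcal K(\kappa,\lambda)$. Then $\rho<\mathfrak n_\kappa$ and $\rho<\mathfrak d_\kappa$. If $2^{<\kappa}=\kappa$, then also $\rho<\mathfrak U_\kappa$.*

**Proof.** Let $T$ witness $\rho\in\mathcal K(\kappa,\lambda)$, and put $T_c=T\cap P(c)$.

Let $J$ be an ideal on $\kappa$ with a cofinal subset $\{Z_e:e\in T\}$. Let $E\in J^+$, and let $k:E\to\kappa$ have all its fibers in $J$. The set $E\setminus\bigcup_{e\in T_c}Z_e$ intersects $\kappa$ many fibers. Whenever it intersects $k^{-1}(\{\gamma\})$, let $p_c(\gamma)$ be a point of the intersection. Take $h$ from $S(\kappa,\lambda)$, and put
$$W=\{h(\gamma):h(\gamma)\in E\text{ and }k(h(\gamma))=\gamma\}.$$
Then $k$ is one-to-one on $W$, and no $Z_e$ includes $W$. So $J$ is weakly selective.

Next let $f_e\in{}^\kappa\kappa$ for $e\in T$. Apply $S(\kappa,\lambda)$ to the functions $p_c=\sup_{e\in T_c}f_e$. The resulting $h$ satisfies $h+1\not\le f_e$ for all $e$. Hence $\rho<\mathfrak d_\kappa$.

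Finally assume $2^{<\kappa}=\kappa$, and let the $w_\beta$ be as above. Partition $\kappa$ into sets $E_\gamma$ $(\gamma<\kappa)$ of size $\kappa$. Choose $p_c(\gamma)$ so that $w_{p_c(\gamma)}$ has its domain inside $E_\gamma$ and meets $f_e$ for all $e\in T_c$. Take $h$ from $S(\kappa,\lambda)$. The union of those $w_{h(\gamma)}$ with domain inside $E_\gamma$ is a function meeting every $f_e$. □

**COROLLARY 2.4.** *Suppose $u(\kappa,\lambda)\in\mathcal K(\kappa,\lambda)$, as happens if $u(\kappa,\lambda)=\lambda$ or $\kappa$ is inaccessible. Then $S(\kappa,\lambda)$ is equivalent to $u(\kappa,\lambda)<\mathfrak n_\kappa$. Here $\mathfrak n_\kappa$ may be replaced by $\mathfrak d_\kappa$ if $\kappa$ is a successor cardinal, by $\mathfrak U_\kappa$ if $2^{<\kappa}=\kappa$, and by $\mathbf{cov}(\mathbf M_{\kappa,\kappa})$ if $\kappa$ is inaccessible.*

**Proof.** Combine Propositions 1.1, 2.2 and 2.3. □

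**Remark.** By Propositions 1.1 and 2.2 (iii), $cof(H)<\mathbf{cov}(\mathbf M_{\kappa,\kappa})$ implies $S(H)$ for every ideal $H$ on $P_\kappa(\lambda)$. So the positive results below include Theorems 9.1, 10.5 and 14.1 of [MS].

## 3. Selection

The first lemma is the source of our positive relations, and the second is used for the converses.

**LEMMA 3.1.** *Let $H$ be an ideal on $P_\kappa(\lambda)$ satisfying $S(H)$, and let $\langle A_\gamma:\gamma<\kappa\rangle$ be a $\subseteq$-decreasing sequence in $H^+$. Then there is $B\in H^+\cap P(A_0)$ such that $b\in A_\alpha$ for all $(\alpha,b)\in[B]^2_\kappa$.*

**Proof.** For $Z\in H$ and $\gamma<\kappa$, pick $a\in A_\gamma\setminus Z$ with $\delta(a)>\gamma$, and put $p_Z(\gamma)=\delta(a)$. Take $h$ from $S(H)$, and let
$$A'=\{a:\text{for some }\gamma,\ a\in A_\gamma\text{ and }\gamma<\delta(a)=h(\gamma)\}.$$
Since $A'\not\subseteq Z$ for cofinally many $Z\in H$, we have $A'\in H^+$.

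Let $C$ be the closed unbounded set of those $\epsilon<\kappa$ with $h''\epsilon\subseteq\epsilon$; note that $0\in C$. Put $\ell(a)=\max(C\cap(\delta(a)+1))$. If $\gamma$ witnesses $a\in A'$, then $C$ has no point in $(\gamma,\delta(a)]$, so $\ell(a)\le\gamma$. Hence $a\in A_{\ell(a)}$ for all $a\in A'$.

For $Z\in H$, the function $\ell$ takes $\kappa$ many values on $A'\setminus Z$. For each such value $\epsilon$, put $q_Z(\epsilon)=\delta(a)$ for some $a\in A'\setminus Z$ with $\ell(a)=\epsilon$. Applying $S(H)$ again, we get $k\in{}^\kappa\kappa$ such that
$$B=\{a\in A':\delta(a)=k(\ell(a))\}\in H^+.$$
Let $a,b\in B$ with $\delta(a)<\delta(b)$. Then $\ell(a)\ne\ell(b)$, and so $\delta(a)<\ell(b)$. Therefore $b\in A_{\ell(b)}\subseteq A_{\delta(a)}$. □

**LEMMA 3.2.** *For $c\in P_\kappa(\lambda)$, let $\delta(c)<\beta_c<\kappa$ and $a_c=c\cup\{\beta_c\}$. Then $\delta(a_c)=\beta_c$, the map $c\mapsto a_c$ is one-to-one, and its range $A$ is cofinal. If $B\subseteq A$ is cofinal, so is $\{c:a_c\in B\}$.*

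**Proof.** Only the last assertion needs an argument. If $e\cup\{\delta(e)+1\}\subseteq a_c$, then $\beta_c\notin e$, and so $e\subseteq c$. □

## 4. $H^+\xrightarrow{\kappa}(H^+,\alpha)^2$

In this section $\theta$ is an infinite cardinal below $\kappa$ with $\kappa\to(\kappa,\theta)^2$. One can always take $\theta=\omega$.

**THEOREM 4.1.** *Let $H$ be an ideal on $P_\kappa(\lambda)$ satisfying $S(H)$. Then $H$ is a weak $\chi$-point, and $H^+\xrightarrow{\kappa}(H^+,\theta+1)^2$.*

**Proof.** For the first assertion, apply Lemma 3.1 to the sets $A_\gamma=\{b\in A:\bigcup_{\alpha\le\gamma}g(\alpha)\subseteq b\}$.

For the second we use a ramification argument, as in Lemma 10.4 of [MS]. Fix $A\in H^+$ and $F$, and suppose there is no $B\in H^+\cap P(A)$ such that $F$ is $0$ on $[B]^2_\kappa$. Write $a\lhd b$ if $a\prec b$ and $F(\delta(a),b)=1$.

Let $E\in H^+\cap P(A)$. By Lemma 3.1, for some $\gamma<\kappa$ the set
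$$\{b\in E:F(\delta(a),b)=0\text{ for all }a\in E\text{ with }\delta(a)\le\gamma\}$$
lies in $H$. Choose one $a\in E$ for each value $\delta(a)\le\gamma$ that occurs. This gives $x_E\subseteq E$ of size $<\kappa$ such that
$$N_E=\{b\in E:\text{there is no }a\in x_E\text{ with }a\lhd b\}\in H.$$

For a sequence $s$ of members of $A$, let $E(s)=\{b\in A:a\lhd b\text{ for all }a\in\mathrm{ran}(s)\}$. Let $\mathcal T$ be the tree of all $s$ of length $<\theta$ such that $E(s\restriction\eta)\in H^+$ and $s(\eta)\in x_{E(s\restriction\eta)}$ for all $\eta\in\mathrm{dom}(s)$. By induction and Proposition 1.1 (iii), each level of $\mathcal T$ has size $<\kappa$. Hence $|\mathcal T|<\kappa$.

We can therefore pick $b\in A$ such that for every $s\in\mathcal T$, $b\notin E(s)$ if $E(s)\in H$, and $b\notin N_{E(s)}$ otherwise. We now build $s$ of length $\theta$, keeping $s\restriction\eta\in\mathcal T$ and $b\in E(s\restriction\eta)$. At stage $\eta$, the choice of $b$ gives $E(s\restriction\eta)\in H^+$ and provides $s(\eta)\in x_{E(s\restriction\eta)}$ with $s(\eta)\lhd b$. The set $\mathrm{ran}(s)\cup\{b\}$ is a $\lhd$-chain of type $\theta+1$. □

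**THEOREM 4.2.** *The following are equivalent:*

(i) $S(\kappa,\lambda)$.

(ii) $I_{\kappa,\lambda}^+\xrightarrow{\kappa}(I_{\kappa,\lambda}^+,\theta+1)^2$.

(iii) $I_{\kappa,\lambda}^+\xrightarrow[\kappa]{\kappa}(I_{\kappa,\lambda}^+,2)^2$.

(iv) *$I_{\kappa,\lambda}$ is a weak $\chi$-point.*

**Proof.** By Theorem 4.1, (i) implies (ii) and (iv). Clearly (ii) implies (iii). We derive (i) from either (iii) or (iv).

Let the $p_c$ be given. Fix a bijection $j:\kappa\to\kappa\times\kappa$, with first coordinate $j_0$. Choose $\beta_c>\delta(c)$ so that $j(\beta_c)\in p_c$ and $j_0(\beta_c)\notin j_0''(c\cap\kappa)$. Define $a_c$ and $A$ as in Lemma 3.2. Observe that
$$\beta_c<\beta_d\ \text{ and }\ \beta_c\in a_d\quad\text{imply}\quad j_0(\beta_c)\ne j_0(\beta_d).\tag{$*$}$$

It suffices to find a cofinal $B\subseteq A$ such that $j_0$ is one-to-one on $\delta''B$. For then $\{j(\beta_c):a_c\in B\}$ is a function, and by Lemma 3.2 it meets $p_c$ for cofinally many $c$.

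Under (iv), use $g(\alpha)=\{\alpha\}$ and $(*)$. Under (iii), let $F(\alpha,b)=1$ exactly when $j_0(\alpha)=j_0(\delta(b))$. By $(*)$, no pair $a\prec b$ in $A$ gets color $1$. So the first alternative of (iii) holds, and it provides $B$. □

**Remark.** The proof from (iii) uses the requirement, which is part of the definition in [MS], that the set of color $1$ be a $\prec$-chain.

**Remark.** Add $\aleph_3$ Cohen subsets of $\omega_1$ to a model of GCH, and then $\aleph_2$ Cohen reals. In the extension $2^{\aleph_0}=\aleph_2<\mathfrak d_{\omega_1}$, so $I_{\omega_1,\omega_2}$ is a weak $\chi$-point although CH fails. This answers the question following Theorem 9.1 of [MS].

## 5. $H^+\xrightarrow{\kappa}[H^+]^2_\rho$

In this section $\kappa$ is a limit cardinal.

**THEOREM 5.1.** *If $H$ is an ideal on $P_\kappa(\lambda)$ satisfying $S(H)$, then $H^+\xrightarrow{\kappa}[H^+]^2_{\kappa^+}$.*

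**Proof.** Fix $A\in H^+$ and $F:\kappa\times P_\kappa(\lambda)\to\kappa^+$. Put
$$A^\xi_\gamma=\{b\in A:F(\alpha,b)\ne\xi\text{ for all }\alpha\le\gamma\}.$$
For fixed $\gamma$, at most $|\gamma+1|$ of these sets lie in $H$. Otherwise take $|\gamma+1|^+<\kappa$ of them that do, and pick $b\in A$ outside their union. Then $F(\cdot,b)$ takes too many values on $\gamma+1$.

So there is $\xi<\kappa^+$ with $A^\xi_\gamma\in H^+$ for all $\gamma$. Lemma 3.1 gives $B\in H^+\cap P(A)$ such that $F$ omits $\xi$ on $[B]^2_\kappa$. □

**THEOREM 5.2.** *Suppose $2^{<\kappa}=\kappa$ and $S(\kappa,\lambda)$ fails. Then:*

(i) *$I_{\kappa,\lambda}^+\xrightarrow{\kappa}[I_{\kappa,\lambda}^+]^2_\rho$ fails for every $\rho\in\mathcal K(\kappa,\lambda)$.*

(ii) *$I_{\kappa,\lambda}^+\xrightarrow[\kappa]{\kappa}[I_{\kappa,\lambda}^+]^2_\kappa$ fails.*

**Proof.** Let $\langle p_c:c\in P_\kappa(\lambda)\rangle$ witness the failure of $S(\kappa,\lambda)$. Consider the sequences of length $<\kappa$ whose terms are partial functions from $\kappa$ to $\kappa$ of size $<\kappa$. List them as $\langle t_\beta:\beta<\kappa\rangle$, each appearing $\kappa$ times. Let $n(t)$ be the first index of $t$. Let $\Delta(\alpha,\beta)$ be the least $\eta$ at which $t_\alpha$ and $t_\beta$ are both defined and differ, if there is one.

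Suppose ordinals $\theta_c<\kappa$ are given. Recursively define a sequence $x_c$ of length $\theta_c$ so that $x_c(\eta)$ is a subset of $p_c$ of size $|n(x_c\restriction\eta)|^+$. Pick $\beta_c>\delta(c)$ with $t_{\beta_c}=x_c$. Define $a_c$ and $A$ as in Lemma 3.2.

*Claim.* Let $E\subseteq P_\kappa(\lambda)$ be cofinal, and let $\eta_c<\theta_c$ for $c\in E$. Then there are $c,d\in E$ with $\beta_c<\beta_d$ and $\Delta(\beta_c,\beta_d)=\eta_d$.

Suppose not. If $c,d\in E$ and $x_c\restriction\eta_c=x_d\restriction\eta_d$, then $\eta_c=\eta_d$, and our assumption gives $x_c(\eta_c)=x_d(\eta_d)$. So $\varphi(x_c\restriction\eta_c)=x_c(\eta_c)$ defines a function $\varphi$, and $|\varphi(t)|>|n(t)|$ on its domain. By recursion on $n(t)$, pick distinct points $\gamma_t\in\mathrm{dom}(\varphi(t))$. Let $h$ agree with $\varphi(t)$ at $\gamma_t$. Then $h$ meets $p_c$ for all $c\in E$, a contradiction. This proves the claim.

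(i) Let $T$ witness $\rho\in\mathcal K(\kappa,\lambda)$. Take $\theta_c=|T\cap P(c)|$, and fix bijections $k_c:\theta_c\to T\cap P(c)$. Let $F$, with values in $T$, satisfy $F(\alpha,a_c)=k_c(\Delta(\alpha,\beta_c))$ whenever the right side is defined. Given a cofinal $B\subseteq A$ and $e\in T$, apply the claim to $E=\{c:a_c\in B\text{ and }e\subseteq c\}$ and $\eta_c=k_c^{-1}(e)$. It shows that $F$ takes the value $e$ on $[B]^2_\kappa$.

(ii) Take $\theta_c=\delta(c)$, and let $F(\alpha,b)=\Delta(\alpha,\delta(b))$ if this is defined and $0$ otherwise. Given a cofinal $B\subseteq A$ and $\eta<\kappa$, apply the claim to $E=\{c:a_c\in B\text{ and }\eta<\delta(c)\}$ and $\eta_c=\eta$. □

**COROLLARY 5.3.** *If $2^{<\kappa}=\kappa$ and $\kappa^+\le\rho\le\lambda$, then $I_{\kappa,\lambda}^+\xrightarrow{\kappa}[I_{\kappa,\lambda}^+]^2_\rho$ is equivalent to $S(\kappa,\lambda)$. If $\kappa$ is inaccessible, each of (a) and (b) is equivalent to $\lambda^{<\kappa}<\mathbf{cov}(\mathbf M_{\kappa,\kappa})$.*

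**Proof.** The relation weakens as $\rho$ grows, and $\lambda\in\mathcal K(\kappa,\lambda)$. Apply Theorems 5.1, 5.2 and 4.2 and Corollary 2.4. □

**Remark.** Theorems 14.2 and 15.2 of [MS] obtain these negative relations from $\overline{\mathfrak d}_\kappa$. By Proposition 2.3, $\lambda\ge\mathfrak U_\kappa$ suffices when $2^{<\kappa}=\kappa$. In the model of [S] this applies to $\lambda=\kappa^+<\mathfrak d_\kappa$.

**QUESTION.** Does (b) imply $S(\kappa,\lambda)$ when $2^{<\kappa}>\kappa$?

## 6. Covering for category

In this section we separate $\mathbf{cov}(\mathbf M_{\kappa,\kappa})$ from $\mathfrak U_\kappa$.

**THEOREM 6.1.** *Suppose $2^{<\kappa}=\kappa$, $\kappa$ is not inaccessible, and $\mu$ is a cardinal $>\kappa^+$. Then some $\kappa$-closed, $\kappa^+$-cc forcing notion forces the following:*

(i) $\mathbf{cov}(\mathbf M_{\kappa,\kappa})=\kappa^+$.

(ii) *Any fewer than $\mu$ partial functions from $\kappa$ to $\kappa$, each of size $\kappa$, are all met by a single function.*

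*In particular $\mathfrak U_\kappa\ge\mu$ in the extension, and $S(\kappa,\lambda)$ holds there whenever $\lambda^{<\kappa}<\mu$.*

Let $\tau$ be the least cardinal with $2^\tau\ge\kappa$. Then $\omega\le\tau<\kappa$, $2^\tau=\kappa$ and $|{}^{<\tau}2|<\kappa$.

We first add $\mu$ Cohen functions. We then add $\kappa^+$ functions $s_j:{}^{<\kappa}\kappa\to\kappa$, each of which eventually mispredicts every earlier member of ${}^\kappa\kappa$.

By a *name* we mean a $\kappa$-sequence of functions from maximal antichains into $\kappa$, regarded as a name for a member of ${}^\kappa\kappa$.

**Definition.** We define $\mathbb P_i$ by recursion on $i\le\kappa^+$. A condition is a triple $p=(c_p,s_p,X_p)$ of sets of size $<\kappa$, where

- $c_p$ is a partial function from $\mu\times\kappa$ to $\kappa$;
- $s_p$ is a partial function from $i\times{}^{<\kappa}\kappa$ to $\kappa$;
- $X_p$ is a set of pairs $(j,\dot x)$, called *promises*, with $j<i$ and $\dot x$ a $\mathbb P_j$-name.

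The restriction $p\restriction j$ is obtained by deleting from $s_p$ and $X_p$ all items whose index is $\ge j$. We let $q\le p$ if each component of $q$ includes that of $p$, and
$$q\restriction j\Vdash t^\frown s_q(j,t)\not\subseteq\dot x$$
whenever $(j,\dot x)\in X_p$ and $(j,t)\in\mathrm{dom}(s_q)\setminus\mathrm{dom}(s_p)$.

Since $q\le p$ implies $q\restriction j\le p\restriction j$, this relation is transitive. Put $\mathbb P=\mathbb P_{\kappa^+}$. Unions of conditions are taken componentwise.

**LEMMA 6.2.**

(i) *$\mathbb P_j$ is a complete suborder of $\mathbb P$. If $\dot x,\dot x'$ are $\mathbb P_j$-names and $p$ forces $\dot x(\gamma)=v$ or $\dot x=\dot x'$, then so does $p\restriction j$.*

(ii) *The union of a decreasing sequence of length $<\kappa$ is a lower bound for it.*

(iii) *If fewer than $\kappa$ conditions have the same $s$-part and compatible $c$-parts, their union is their greatest lower bound.*

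(iv) *$\mathbb P$ is $\kappa^+$-cc.*

(v) *For each $(j,t)\in\kappa^+\times{}^{<\kappa}\kappa$, the set $\{q:(j,t)\in\mathrm{dom}(s_q)\}$ is dense.*

**Proof.** (i) If $r\in\mathbb P_j$ and $r\le p\restriction j$, then $r\cup p$ extends $r$ and $p$, and restricts to $r$.

(ii) Let $q$ be the union. We check by induction on $i$ that $q\restriction i$ extends the restriction of every term. Each new item $(j,t)$ appears in some later term $p'$. The required statement is forced by $p'\restriction j$, and hence by $q\restriction j$.

(iii) This is immediate from the definition of the order.

(iv) Given $\kappa^+$ conditions, apply the $\Delta$-system lemma to the domains of their $c$-parts and to the sets of indices $j$ occurring in them. As $\kappa^{<\kappa}=\kappa$, two of them have compatible $c$-parts and identical $s$-parts at their common indices. Their union extends both.

(v) Suppose $(j,t)\notin\mathrm{dom}(s_p)$. Extend $p\restriction j$ to decide $\dot x(\mathrm{dom}(t))$ for all $(j,\dot x)\in X_p$. Then give $(j,t)$ a value different from all the decided ones. □

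The generic filter yields functions $f_\xi\in{}^\kappa\kappa$ $(\xi<\mu)$ from the $c$-parts, and $s_j:{}^{<\kappa}\kappa\to\kappa$ $(j<\kappa^+)$ from the $s$-parts.

**LEMMA 6.3.** $\mathbb P$ *forces* $\mathbf{cov}(\mathbf M_{\kappa,\kappa})=\kappa^+$.

**Proof.** By the chain condition, each $x\in{}^\kappa\kappa$ in the extension has a $\mathbb P_j$-name $\dot x$ for some $j<\kappa^+$. Some condition in the generic filter contains the promise $(j,\dot x)$. Hence for some $\beta<\kappa$, $x$ lies in the nowhere dense set
$$\{z\in{}^\kappa\kappa:z(\gamma)\ne s_j(z\restriction\gamma)\text{ for all }\gamma\ge\beta\}.$$
There are $\kappa^+$ such sets. Finally, ${}^\kappa\kappa$ is homeomorphic to ${}^\kappa2$, because $2^\tau=\kappa$. □

We turn to part (ii) of the theorem. A permutation $\pi$ of $\mu$ induces, by recursion on $i$, an automorphism of $\mathbb P_i$. It moves the first coordinates in $c_p$, leaves $s_p$ unchanged, and acts on the names in $X_p$.

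Define supports by the same recursion. The set $\mathrm{supp}(p)$ consists of the $\xi$ occurring as first coordinates in $\mathrm{dom}(c_p)$, together with the supports of the names in $X_p$. The support of a name is the union of the supports of the conditions in its antichains. The following facts are immediate by induction:

- supports have size $\le\kappa$, and $q\le p$ implies $\mathrm{supp}(p)\subseteq\mathrm{supp}(q)$;
- $\mathrm{supp}(\pi p)=\pi''\mathrm{supp}(p)$;
- $\pi$ fixes any condition or name whose support it fixes pointwise.

Fix a name $\dot g$ for a partial function from $\kappa$ to $\kappa$ of size $\kappa$, coded as a member of ${}^\kappa\kappa$. Let $R$ be its support, and let $\Gamma$ be the group of permutations of $\mu$ fixing $R$ pointwise.

**Definition.** The *trace* of $p$ is $(c_p\restriction(R\times\kappa),s_p)$. Conditions $p$ and $q$ are *apart* if $\mathrm{supp}(p)\cap\mathrm{supp}(q)\subseteq R$.

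A *system* is a nonempty family of fewer than $\kappa$ conditions with the same trace. Systems with the same index set are ordered termwise.

A promise $(j,\dot x)\in X_p$ is *rigid in $p$* if $p\cup\pi p\Vdash\dot x=\pi\dot x$ for every $\pi\in\Gamma$ such that $\pi p$ is apart from $p$.

Members of $\Gamma$ preserve traces, and since $\mu>\kappa$ they can move the terms of a system pairwise apart. By Lemma 6.2 (iii), the union of the moved terms extends each of them, and a promise rigid in $p$ is rigid in every extension of $p$. By Lemma 6.2 (ii), a decreasing sequence of fewer than $\kappa$ systems has its termwise union as a lower bound.

**LEMMA 6.4.** *Let $\langle p_k:k\in K\rangle$ be a system, and let $k_0\in K$.*

(i) *For any dense set, there is an extension $\langle p'_k\rangle$ of the system with $p'_{k_0}$ in that set.*

(ii) *Let $k_1\in K\setminus\{k_0\}$ and $(j,\dot x)\in X_{p_{k_0}}$. There is an extension $\langle p'_k\rangle$ such that either $(j,\dot x)$ is rigid in $p'_{k_0}$, or $p'_{k_0}$ and $p'_{k_1}$ force different values for some $\dot x(\gamma)$.*

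**Proof.** Choose $\pi_k\in\Gamma$, with $\pi_{k_0}$ the identity, so that the $\pi_kp_k$ are pairwise apart. Let $q$ be their union. For any $r\le q$, the family $\langle\pi_k^{-1}r\rangle$ is a system extending $\langle p_k\rangle$. This proves (i). Taking $r=q$, it also proves (ii) if $(j,\dot x)$ is rigid in $q$.

Otherwise there are $\pi\in\Gamma$, $r\le q\cup\pi q$ and $\gamma<\kappa$ such that $r$ forces different values for $\dot x(\gamma)$ and $(\pi\dot x)(\gamma)$. We may assume that $r$ also decides $(\pi_{k_1}\dot x)(\gamma)$. Choose $\pi'\in\{\mathrm{id},\pi\}$ so that the value of $(\pi'\dot x)(\gamma)$ differs from that of $(\pi_{k_1}\dot x)(\gamma)$. Put $p'_{k_0}=(\pi')^{-1}r$, which extends $q$, and put $p'_k=\pi_k^{-1}r$ for $k\ne k_0$. □

The next lemma is the main step. It uses a tree of conditions, as in Silver's argument that closed forcing adds no branches. The tree has fewer than $\kappa$ nodes but $\kappa$ branches. Rigid promises can be made in advance at all the nodes, and each of the other promises obstructs only a few branches.

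**LEMMA 6.5.** *If $\xi\in\mu\setminus R$, then it is forced that $\dot f_\xi$ meets $\dot g$.*

**Proof.** Fix $p\in\mathbb P$. We find an extension of $p$ forcing that $\dot f_\xi$ meets $\dot g$.

*Step 1: the tree.* We construct conditions $p_\sigma$ for $\sigma\in{}^{\le\tau}2$, decreasing along branches, and increasing ordinals $\alpha_\eta<\kappa$ for $\eta<\tau$. Each level below $\tau$ will be a system. Put $p_\emptyset=p$, and take unions at limit levels. We arrange the following for all distinct $\sigma,\sigma'\in{}^{\eta+1}2$ and every promise $(j,\dot x)$ of $p_{\sigma\restriction\eta}$:

(1) Either $(j,\dot x)$ is rigid in $p_\sigma$, or $p_\sigma$ and $p_{\sigma'}$ force different values for $\dot x(\gamma)$ for some $\gamma<\alpha_\eta$.

(2) $p_\sigma$ decides $\dot x\restriction\alpha_\eta$, say as $w$, and $(j,w\restriction\gamma)\in\mathrm{dom}(s_{p_\sigma})$ for all $\gamma<\alpha_\eta$.

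To pass to level $\eta+1$, start with two copies of each condition of level $\eta$. There are fewer than $\kappa$ requirements. Meet those in (1) one at a time by Lemma 6.4 (ii), and then choose $\alpha_\eta$ large enough. Meet those in (2) by Lemmas 6.2 and 6.4 (i).

Put $\alpha=\sup_{\eta<\tau}\alpha_\eta$. The conditions $p_y$ for $y\in{}^\tau2$ all have the same trace; call their common $s$-part $s^*$. If $(j,\dot x)$ is a promise of $p_y$, then by (2), $p_y$ decides $\dot x\restriction\alpha$, say as $\dot x[y]$. Moreover $(j,t)\in\mathrm{dom}(s^*)$ for every proper initial segment $t$ of $\dot x[y]$.

Call a promise of $p_y$ *loose along $y$* if it is not rigid in any $p_{y\restriction\eta}$ with $\eta<\tau$. By (1):

(3) For each promise $(j,\dot x)$ and each $w$, there is at most one $y$ such that $(j,\dot x)$ is loose along $y$ and $\dot x[y]=w$.

*Step 2: choosing a branch.* For $\sigma\in{}^{<\tau}2$, pick $y_\sigma\in{}^\tau2$ extending $\sigma$. Choose $\pi_\sigma\in\Gamma$ so that the conditions $\pi_\sigma p_{y_\sigma}$ are pairwise apart, and let $q$ be their union. Then $q$ has the same trace as the $p_y$, and $q\le\pi_\sigma p_\sigma$ for every $\sigma\in{}^{<\tau}2$.

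The $c$-parts of the $p_\sigma$ $(\sigma\in{}^{<\tau}2)$ have fewer than $\kappa$ elements altogether. So we can find $r\le q$ and $\beta,v<\kappa$ such that $r\Vdash(\beta,v)\in\dot g$, and $(\xi,\beta)\notin\mathrm{dom}(c_{p_y})$ for all $y$.

Fewer than $\kappa$ promises occur in the tree, $|s_r|<\kappa$, and $2^\tau=\kappa$. By (3), there is $y\in{}^\tau2$ such that:

(4) If $(j,\dot x)$ is loose along $y$ and $(j,t)\in\mathrm{dom}(s_r)$, then $t\restriction\alpha\ne\dot x[y]$.

Choose $\pi\in\Gamma$ so that $\pi p_y$ is apart from $r$ and $\pi(\xi)\notin\mathrm{supp}(r)$. Let $r'$ be $r\cup\pi p_y$, with the value $v$ added to the $c$-part at $(\pi(\xi),\beta)$. This is a condition with $s_{r'}=s_r$, so $r'\le r$.

*Step 3: $r'\le\pi p_y$.* We prove $r'\restriction i\le(\pi p_y)\restriction i$ by induction on $i\le\kappa^+$. Let $(j,\dot x)$ be a promise of $p_y$ with $j<i$, and let $(j,t)\in\mathrm{dom}(s_r)\setminus\mathrm{dom}(s^*)$. We must show that
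$$r'\restriction j\Vdash t^\frown s_r(j,t)\not\subseteq\pi\dot x.$$
By the induction hypothesis, $r'\restriction j\le(\pi p_y)\restriction j$.

First suppose the promise is loose along $y$. Then $t$ is not a proper initial segment of $\dot x[y]$, since $(j,t)\notin\mathrm{dom}(s^*)$. By (4), $t$ does not extend $\dot x[y]$ either. As $r'\restriction j$ forces $(\pi\dot x)\restriction\alpha=\dot x[y]$, it forces $t\not\subseteq\pi\dot x$.

Now suppose the promise is rigid in $p_\sigma$, where $\sigma$ is a proper initial segment of $y$. The conditions $\pi_\sigma p_\sigma$ and $\pi p_\sigma$ are apart, because $r$ extends the first. By rigidity, their union forces $\pi_\sigma\dot x=\pi\dot x$. Since $r'\restriction j$ extends the restrictions of both, Lemma 6.2 (i) and (iii) show that it forces this equality too. But $(j,\pi_\sigma\dot x)$ is a promise of $q$, $s_q=s^*$ and $r\le q$. Therefore $r\restriction j$ forces $t^\frown s_r(j,t)\not\subseteq\pi_\sigma\dot x$, and the induction is complete.

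Finally, $\pi^{-1}r'$ extends $p$. Since $\pi$ fixes $\dot g$, this condition forces $(\beta,v)\in\dot f_\xi\cap\dot g$. □

**Proof of Theorem 6.1.** Part (i) is Lemma 6.3. For (ii), take names for the given functions. The union of their supports has size $<\mu$. If $\xi$ lies outside it, then $f_\xi$ meets all the functions by Lemma 6.5. The forcing preserves cardinals and adds no sequences of length $<\kappa$, so the last assertion follows. □

**COROLLARY 6.6.** *If ZFC is consistent, then so is*
$$\mathrm{CH}\ +\ \mathbf{cov}(\mathbf M_{\omega_1,\omega_1})=\aleph_2<\mathfrak U_{\omega_1}\le\mathfrak d_{\omega_1}.$$
*If an inaccessible cardinal is consistent, then so is the existence of a regular limit cardinal $\kappa$ with $2^{<\kappa}=\kappa$ and $\mathbf{cov}(\mathbf M_{\kappa,\kappa})<\mathfrak U_\kappa$.*

**Proof.** Apply Theorem 6.1 over a model of CH for the first assertion. For the second, apply it after adding $\kappa$ Cohen reals, where $\kappa$ is inaccessible. □

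## 7. The case $u(\kappa,\lambda)=\mathfrak d_\kappa$

We now show that the hypothesis of Corollary 2.4 cannot be dropped. In this section $\kappa=\omega_1$ and $\lambda=\aleph_\omega$. We quote two facts.

- $\square_\lambda$ implies $\lambda^+\in\mathcal K(\omega_1,\lambda)$ ([CFMag], Theorem 4.1; see Section 1 of [MS]).
- GCH together with Chang's conjecture $(\lambda^+,\lambda)\twoheadrightarrow(\aleph_1,\aleph_0)$ is consistent relative to large cardinals [LeMagS].

This instance of Chang's conjecture implies that any $\lambda^+$-sequence of countable subsets of $\lambda$ has an uncountable subsequence with countable union. To see this, apply it to a structure with functions enumerating the sets.

**THEOREM 7.1.** *Assume GCH. There is a proper, $\aleph_2$-cc forcing notion $\mathbb Q$ that forces $u(\omega_1,\lambda)=\mathfrak d_{\omega_1}=\lambda^+$ and has the following properties:*

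(i) *If $\square_\lambda$ holds in $V$, then (a) fails in $V^{\mathbb Q}$.*

(ii) *If $(\lambda^+,\lambda)\twoheadrightarrow(\aleph_1,\aleph_0)$ holds in $V$, then (a) holds in $V^{\mathbb Q}$.*

The forcing is a variant of Asperó's [A], and the order-type requirement on its side conditions is taken from there. Recall that if $\epsilon$ is an indecomposable ordinal, then a finite union of sets of ordinals, each of order type $<\epsilon$, has order type $<\epsilon$.

**LEMMA 7.2.** *Every $\omega_1$-sequence of pairwise disjoint finite sets of ordinals has an uncountable subsequence with the following property. If $\epsilon<\omega_1$ is indecomposable and $\mathrm{o.t.}(Y)<\epsilon$, then one of its first $\epsilon$ terms is disjoint from $Y$.*

**Proof.** Thin out so that the sets have a common size $n$, and so that for each $k<n$ their $k$-th elements increase. For each $k$, the indices whose $k$-th element lies in $Y$ form a set of order type $<\epsilon$. These $n$ sets cannot cover $\epsilon$. □

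**Definition.** A condition in $\mathbb Q$ is a pair $p=(s_p,W_p)$. Here $s_p$ is a finite partial function from $\lambda^+\times\omega_1$ to $\omega_1$. The set $W_p$ consists of finitely many pairs $(\epsilon,Y)$, where $\epsilon<\omega_1$ is infinite and indecomposable and $Y\subseteq\lambda^+$ is countable. We require:

(1) If $(\epsilon,Y)\in W_p$, then $s_p$ takes values below $\epsilon$ on $Y\times\epsilon$.

(2) If $(\epsilon,Y),(\epsilon',Y')\in W_p$ and $\epsilon<\epsilon'$, then $\mathrm{o.t.}(Y)<\epsilon'$.

The order is reverse inclusion in both components.

Let $e_p$ be the set of first coordinates in $\mathrm{dom}(s_p)$. The *support* of $p$ is the union of $e_p$ and the sets $Y$ occurring in $W_p$. Put $w_p=\{(\epsilon,\mathrm{o.t.}(Y)):(\epsilon,Y)\in W_p\}$, and note that (2) depends only on $w_p$.

Two conditions are compatible exactly when their union is a condition. The value $0$ is always permitted at a new point, so the generic filter yields total functions $f_\xi\in{}^{\omega_1}\omega_1$ for $\xi<\lambda^+$.

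**LEMMA 7.3.** *Under CH, $\mathbb Q$ is proper and $\aleph_2$-cc.*

**Proof.** Among any $\aleph_2$ conditions, the $\Delta$-system lemma gives two that are isomorphic by an order isomorphism of their supports fixing the intersection. Their union is a condition.

For properness, let $N$ be a countable elementary submodel of a large $H(\Theta)$ with $\mathbb Q,p\in N$. Put $\epsilon_N=N\cap\omega_1$. Adding $(\epsilon_N,N\cap\lambda^+)$ to $W_p$ gives a condition $p'$. Let $D\in N$ be dense and open, and let $q\le p'$ with $q\in D$. We find a member of $D\cap N$ compatible with $q$.

Put $e=e_q\cap N$ and $W=\{(\epsilon,Y)\in W_q:\epsilon<\epsilon_N\}$. Let $D'$ be the set of $r\in D$ such that $s_q\cap N\subseteq s_r$ and, for each $(\epsilon,Y)\in W$:

- $(\epsilon,\mathrm{o.t.}(Y))\in w_r$;
- $s_r$ takes values below $\epsilon$ on $(Y\cap e)\times\epsilon$.

By (2), all the parameters lie in $N$, so $D'\in N$. Also $q\in D'$, and $e_q\setminus e$ is disjoint from $N$. By elementarity, $N$ contains an $\omega_1$-sequence of conditions $r\in D'$ for which the sets $e_r\setminus e$ are pairwise disjoint and satisfy the conclusion of Lemma 7.2. The union of the sets $Y$ occurring in $W$ has order type $<\epsilon_N$. Hence there is $r\in D'\cap N$ such that $e_r\setminus e$ is disjoint from this union.

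We check that $q\cup r$ is a condition. By (1) for $q$, the restriction of $s_q$ to $(N\cap\lambda^+)\times\epsilon_N$ is included in $N$, hence in $s_r$. So $s_q\cup s_r$ is a function, and it satisfies (1) for the pairs in $W_r$. The function $s_r$ satisfies (1) for the pairs in $W$ by the choice of $r$. It does so for the other pairs in $W_q$ because $r\in N$. Finally, (2) holds because $w_r\in N$ and $w_r$ contains every member of $w_q$ with first coordinate below $\epsilon_N$. □

**Proof of Theorem 7.1.** By Lemma 7.3, cardinals are preserved and every new countable set of ordinals is covered by an old one. Since $|\mathbb Q|=\lambda^+$, the extension satisfies $u(\omega_1,\lambda)=\lambda^+$ and $\mathfrak d_{\omega_1}\le2^{\aleph_1}\le\lambda^+$.

Let $\dot g$ name a member of ${}^{\omega_1}\omega_1$, and fix maximal antichains deciding its values. All but $\aleph_1$ many $\xi$ lie outside the supports of their members. Given such a $\xi$ and a condition $p$, take $\alpha$ above all the $\epsilon$ in $W_p$ and all second coordinates in $\mathrm{dom}(s_p)$. Take $r$ compatible with $p$ in the antichain for $\dot g(\alpha)$. Any value at $(\xi,\alpha)$ can be added to $p\cup r$. Hence $\dot f_\xi\not\le\dot g$ is forced, and so $\mathfrak d_{\omega_1}=\lambda^+$.

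(i) By the covering property, $\lambda^+\in\mathcal K(\omega_1,\lambda)$ remains true in the extension. Apply Proposition 2.3 and Theorem 4.2.

(ii) By Theorem 4.2 it suffices to verify the criterion of Lemma 2.1. Suppose $p$ forces that $\langle\dot g_c:c\in P_{\omega_1}(\lambda)\rangle$ is a counterexample. For each $\xi<\lambda^+$, choose $p_\xi\le p$ with $\xi\in e_{p_\xi}$, and a countable $d_\xi\subseteq\lambda$, such that
$$p_\xi\Vdash\dot f_\xi\le\dot g_c\text{ for all countable }c\supseteq d_\xi.$$
Passing to $\lambda^+$ many $\xi$, we may assume the following:

- The sets $e_{p_\xi}$ form a $\Delta$-system with root $e$, we have $\xi\notin e$, and $s_{p_\xi}\restriction(e\times\omega_1)$ does not depend on $\xi$.
- $W_{p_\xi}=\{(\epsilon_k,Y^\xi_k):k<n\}$, where $n$, $\epsilon_k$ and $\mathrm{o.t.}(Y^\xi_k)$ do not depend on $\xi$.
- A fixed $\alpha<\omega_1$ exceeds every $\epsilon_k$ and every second coordinate in $\mathrm{dom}(s_{p_\xi})$.

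By Chang's conjecture, there is an uncountable set $U$ of such $\xi$ for which $d=\bigcup_{\xi\in U}d_\xi$ is countable.

*Claim.* There is $\zeta\in U$ such that for every finite $z\subseteq\lambda^+$, uncountably many $\xi\in U$ satisfy $Y^\xi_k\cap z\subseteq Y^\zeta_k$ for all $k<n$.

Suppose not. For each $\zeta\in U$, pick a finite $z_\zeta$ for which the set $U_\zeta$ of such $\xi$ is countable. Choose an uncountable $U'\subseteq U$ on which the $z_\zeta$ form a $\Delta$-system with root $z$, and on which each $Y^\zeta_k\cap z$ is independent of $\zeta$. The sets $\bigcup_kY^\xi_k$ all have order type below one countable indecomposable ordinal. By Lemma 7.2, there is a countable $U''\subseteq U'$ such that each of these sets is disjoint from $z_\zeta\setminus z$ for some $\zeta\in U''$. Then $U'\subseteq\bigcup_{\zeta\in U''}U_\zeta$, which is countable. This contradiction proves the claim.

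Take $\zeta$ as in the claim, and let $r\le p_\zeta$ force $\dot g_d(\alpha)=\gamma$. Choose $\xi\in U$ so that $Y^\xi_k\cap e_r\subseteq Y^\zeta_k$ for all $k$, and $e_{p_\xi}\setminus e$ is disjoint from the support of $r$.

The first requirement ensures that $s_r$ satisfies (1) for $W_{p_\xi}$. The second, together with the agreement on $e$, ensures that $s_{p_\xi}$ is compatible with $s_r$ and satisfies (1) for $W_r$. Also $w_{p_\xi}=w_{p_\zeta}\subseteq w_r$. Thus $r\cup p_\xi$ is a condition, and we may add the value $\gamma+1$ at $(\xi,\alpha)$. The resulting condition forces $\dot f_\xi\not\le\dot g_d$, although it extends $p_\xi$ and $d\supseteq d_\xi$. This is a contradiction. □
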